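\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}

\baselineskip=17pt

\title{Additive Correlation with the Squares Below the Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A\subset[1,N]$ be a set of integers occupying at most $p/2+O(1)$ residue classes modulo each prime $p$, and let $S$ be the set of squares up to $N$. Hanson's lower bound for the additive energy $E(A,S)$ exceeds the trivial one only when $|A|\gg\sqrt N/\log N$. We prove that
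\[E(A,S)-|A||S|\gg|A|^2\log N\]
as soon as $|A|\geq N^{1/3-\delta}$, where $\delta>0$ is absolute. The order of the bound is optimal, and the exponent cannot be lowered past $1/4$. For the squares up to $N^{1+w}$, with $1/5\leq w<1$, we find both the optimal order and the optimal exponent.
\end{abstract}
\maketitle

\section{Introduction}
For a set of integers $A\subset[1,N]$, write $A_v$ for its image in $\ZZ/v\ZZ$, and $A(v;h)$ for the part of $A$ in the class $h$ modulo $v$. We study sets with
\begin{equation}\label{Local}
|A_p|\leq\alpha p+B\quad\text{for every prime }p,
\end{equation}
where $0<\alpha<1$ and $B$ are fixed.\footnote{Throughout, $N$ is sufficiently large. The meaning of ``large'', and the constants implied by $\ll$, $\gg$ and $O$, may depend on $\alpha$, $B$ and any other parameters declared to be fixed, but never on $A$.} The central case is $\alpha=1/2$. Here both the Large Sieve and Gallagher's Larger Sieve \cite{G} give $|A|\ll\sqrt N$, a size attained by the squares. It is expected that all examples of this size have a similar origin; see \cite{GH,H,HV} for several versions of the following statement.
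\begin{Conjecture}[Quadratic Inverse Large Sieve]\label{Conjecture}
If $|A_p|\leq(p+1)/2$ for every prime $p$ and $|A|\gg\sqrt N$, then a positive proportion of $A$ consists of values of one rational quadratic.
\end{Conjecture}

One way to compare $A$ with the squares is through additive energy. For finite sets of integers $X$ and $Y$, let $E(X,Y)$ count the solutions of $x_1+y_1=x_2+y_2$ with $x_i\in X$ and $y_i\in Y$. There are always $|X||Y|$ trivial solutions, and the others number
\begin{equation}\label{Energy}
E^*(X,Y)=E(X,Y)-|X||Y|=\sum_{n\neq0}r_{X-X}(n)r_{Y-Y}(n),
\end{equation}
where $r_{X-X}(n)$ counts the representations of $n$ as a difference of elements of $X$. Put $S_M=\{n^2:1\leq n\leq\sqrt M\}$ and $S=S_N$. Hanson \cite{H} proved that (\ref{Local}) with $\alpha=1/2$ implies
\begin{equation}\label{Hanson}
E(A,S)\gg|A||S|+|A|^2\log N.
\end{equation}
He deduced that, when $|A|\gg\sqrt N$, some quadratic takes $\gg\log N$ values in $A$. Croot, Mao, Pohoata and Yip \cite[Theorem 1.5]{CMPY} raised this count to
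\[\gg\frac{|A|}{\sqrt N}\exp\lr{c\sqrt{\frac{\log N}{\log\log N}}},\]
and Hanson's application to Sidon sets was strengthened in \cite{CMPSY}.

These results say nothing about sets of size $N^{1/2-\eps}$. In particular, the trivial solutions alone account for (\ref{Hanson}) once $|A|\ll\sqrt N/\log N$. Our main theorem shows that the correlation with the squares persists for much smaller sets.
\begin{Theorem}\label{MainTheorem}
There is an absolute constant $\delta>0$ with the following property. If $A\subset[1,N]$ satisfies $|A_p|\leq p/2+B$ for every prime $p$, and $|A|\geq N^{1/3-\delta}$, then
\[E(A,S)-|A||S|\gg|A|^2\log N.\]
\end{Theorem}
This contains (\ref{Hanson}), which is trivial for the sets not covered. Three examples indicate how much more could be true.

First, some local hypothesis is needed. Let $p_0$ be a prime in $(2\sqrt N,4\sqrt N]$. A positive element of $S-S$ is a product of two integers not exceeding $2\sqrt N$, so it is not divisible by $p_0$. Thus the multiples of $p_0$ in $[1,N]$ form a set of size $\gg\sqrt N$ with $E^*(A,S)=0$.

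Second, the order $|A|^2\log N$ is optimal at every size up to $|S|$. We have $E(S,S)\ll N\log N$ by Ramanujan's estimate \cite{R}. So, by (\ref{Energy}), the mean of $E^*(A,S)$ over the $K$-element subsets $A$ of $S$ is $O(K^2\log N)$.

Third, some lower bound on $|A|$ is needed. The set $\{p_0n^2:1\leq n\leq\sqrt{N/p_0}\}$ occupies at most $p/2+1$ classes modulo each $p$ and has $\gg N^{1/4}$ elements, yet $E^*(A,S)=0$. The best exponent in Theorem \ref{MainTheorem} therefore lies between $1/4$ and $1/3-\delta$. We expect it to be $1/4$ but have not been able to prove this, and our $\delta$ is very small.

The gap can be closed if somewhat larger squares are allowed. This follows from our second theorem, which also applies to every density $\alpha<1$. From now on, put $\beta=1/\alpha$ if $\alpha<\log2$. If $\alpha\geq\log2$, let $\beta$ be any fixed number smaller than $(1+\log(\alpha^{-1}\log2))/\log2$; the value $9/10$ is always permitted.
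\begin{Theorem}\label{General}
Fix $0<\alpha<1$, $0\leq w<1$ and $\eps>0$, and let $M=N^{1+w}$. If $A\subset[1,N]$ satisfies (\ref{Local}) and
\[|A|\geq N^{\theta_0+\eps},\qquad\theta_0=\max\left\{\frac{\alpha-w}{1+\alpha},\frac{\alpha(1-w)}2\right\},\]
then
\[E^*(A,S_M)\gg|A|^2(\log N)^{\beta-1}\log(2M/N).\]
\end{Theorem}

\begin{Corollary}\label{Sharp}
Fix $1/5\leq w<1$ and $\eps>0$, and let $M=N^{1+w}$. If $A\subset[1,N]$ satisfies $|A_p|\leq p/2+B$ for every prime $p$, and $|A|\geq N^{(1-w)/4+\eps}$, then
\[E^*(A,S_M)\gg|A|^2(\log N)^2.\]
Neither the exponent $(1-w)/4$ nor the order of the bound can be improved.
\end{Corollary}
\begin{proof}
For $\alpha=1/2$ and $w\geq1/5$ we have $\theta_0=(1-w)/4$ and $\beta=2$. The third example, with $p_0\in(2\sqrt M,4\sqrt M]$, has $\gg N^{(1-w)/4}$ elements and $E^*(A,S_M)=0$. Also, with $\tau$ the divisor function,
\[E^*(S,S_M)\leq2\sum_{m<n\leq\sqrt N}\tau(n-m)\tau(n+m)\ll N(\log N)^2,\]
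and we may average over subsets of $S$ as in the second example.
\end{proof}

The first example is a set of size $\gg\sqrt N$ whose sums with the elements of $S$ are all distinct. Omitting any fixed proportion of the residue classes costs such a set a power of $N$.
\begin{Corollary}
Suppose $A\subset[1,N]$ satisfies (\ref{Local}) and $|A+S|=|A||S|$. Then $|A|\leq N^{\alpha/(1+\alpha)+o(1)}$. If $\alpha=1/2$, then $|A|<N^{1/3-\delta}$.
\end{Corollary}
\begin{proof}
Here $E^*(A,S)=0$. Apply Theorem \ref{General} with $w=0$, and Theorem \ref{MainTheorem}.
\end{proof}

\section{Lemmas and Proofs}
As in \cite{H}, representing $a-b$ by $S-S$ comes down to finding a divisor of $a-b$ near $\sqrt N$. Since $|A|$ is now much smaller than such a modulus, Cauchy--Schwarz cannot produce these divisors directly. We will instead force $a-b$ to be divisible by a small modulus $q$ whose own divisors are evenly spread. The Larger Sieve, run inside the classes modulo $q$, supplies further prime factors of $a-b$. A product of these gets us roughly to $\sqrt N$, and a divisor of $q$ makes the final correction.

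We may assume $B\geq2$. For square-free $v$, put
\[\Delta(v)=\prod_{p\mid v}(\alpha p+B),\qquad P(v)=|\{(a,b)\in A^2:a\neq b,\ v\mid a-b\}|.\]
Note that $\Delta(v)\ll v$, because $\alpha<1$. The first lemma is a relative form of Hanson's inequality for composite moduli.
\begin{Lemma}\label{Relative}
Let $A$ be a non-empty finite set of integers satisfying (\ref{Local}). If $uv$ is square-free, then
\[P(uv)\geq\lr{1-\frac{\Delta(uv)}{|A|}}\frac{P(v)}{\Delta(u)}.\]
\end{Lemma}
\begin{proof}
We have $P(v)+|A|=\sum_h|A(v;h)|^2$, and each $A(v;h)$ meets at most $\Delta(u)$ classes modulo $u$. Cauchy--Schwarz gives $P(uv)+|A|\geq P(v)/\Delta(u)$. In the same way $P(uv)+|A|\geq|A|^2/\Delta(uv)$, which rearranges to
\[P(uv)\geq\lr{1-\frac{\Delta(uv)}{|A|}}(P(uv)+|A|).\]
If the first factor is negative the lemma is trivial, and otherwise we combine the two bounds.
\end{proof}

Let $\tau(n;y,z)$ denote the number of divisors of $n$ in $(y,z]$. The moduli we need are provided by the following statement, which does not involve $A$.
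\begin{Proposition}\label{Moduli}
Fix $0<\eta<x<1$. There is a set $\cQ$ of square-free integers $q\leq N^{x+\eta}$, having no prime factor greater than $N^\eta$, such that
\[\sum_{q\in\cQ}\frac1{\Delta(q)}\gg(\log N)^\beta\]
and
\[\tau(q;z,2z)\gg\frac{\tau(q)}{\log N}\qquad\text{for all }q\in\cQ\text{ and all }z\in[N^\eta,N^x].\]
\end{Proposition}
It matters that this holds for all $z$, since we will have no control over which $z$ is required. We take $q$ at random and split it into two independent factors. The divisors of the first are evenly spread outside a small exceptional set, and the second removes the exceptions. Shmerkin \cite{Sh} uses a splitting of this kind for Bernoulli convolutions. The threshold $\log2$ is the one familiar from the study of divisors in dyadic intervals \cite{F}.

For the next three lemmas assume $\alpha<\log2$. Fix a prime $k$ so large that
\[\kappa=\frac1\alpha\lr{1-\frac1{k-1}}>\frac1{\log2}.\]
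Let $R$ be large, put $L=\log R$, and define the integer $J$ by $4L\leq2^J<8L$. Form a random square-free integer $q$ by including each prime $p\leq R$ independently with probability
\[\pi_p=\frac1{1+\Delta(p)}=\frac1{\alpha p}+O\lr{\frac1{p^2}}.\]
Write $q=q_1q_2$, where $q_2$ is made up of the primes $p\equiv1\pmod k$ dividing $q$. Let $\nu_i$ be the uniform probability measure on the points $(\log d)/L$ with $d\mid q_i$.

\begin{Lemma}\label{Cosine}
Fix $\sigma>0$. If $2\leq y\leq R$ and $|t|\log y\geq1$, then
\[\sum_{\substack{y<p\leq R\\p\not\equiv1\ (\mathrm{mod}\ k)}}\frac{\cos(t\log p)}p\leq\sigma\log(2+|t|)+O(1).\]
\end{Lemma}
\begin{proof}
Put $\log y'=\max\{\log y,(2+|t|)^\sigma\}$. By Mertens' theorem, the primes in $(y,y']$ contribute at most $\sigma\log(2+|t|)+O(1)$. Suppose $y'<R$. By the prime number theorem for progressions, the primes $p\leq z$ with $p\not\equiv1\pmod k$ number $\alpha\kappa\operatorname{li}(z)+O(z(\log z)^{-1-1/\sigma})$. Partial summation shows that the remaining primes contribute
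\[\alpha\kappa\int_{\log y'}^{L}\frac{\cos(tu)}u\,du+O\lr{\frac{1+|t|}{(\log y')^{1/\sigma}}}=O(1).\qedhere\]
\end{proof}

Given a real number $z_0$, the \emph{cells of level $j$} are the intervals $[z,z+2^{-j})$ with $z\in z_0+2^{-j}\ZZ$. Let $f_j$ be the function equal to $2^j\nu_1(I)$ on each cell $I$ of level $j$. To estimate these functions we use the method of Maier and Tenenbaum \cite{MT}, in which a Fourier transform is averaged only over integers with enough prime factors.
\begin{Lemma}\label{FirstFactor}
There are constants $0<\gamma<1/4$ and $C\geq1$ such that the following holds with probability at least $1/2$. We have $q_1\leq R^C$ and, for some choice of $z_0$,
\[\|f_{j+1}-f_j\|_2^2\leq C2^{-3\gamma j}\qquad(0\leq j<J).\]
\end{Lemma}
\begin{proof}
Choose $\gamma>0$ so that $\lambda=1+4\gamma<\min\{2,\kappa\log2\}$. For $1\leq2^j\leq L$, let $\omega_j$ count the prime factors of $q_1$ exceeding $R^{2^{-j}}$. Its mean is $\kappa j\log2+O(1)$, so for fixed $u>0$,
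\[\PP(\omega_j<\lambda j-C_0)\leq e^{u(\lambda j-C_0)}\EE e^{-u\omega_j}\ll e^{-uC_0}\exp\lr{j\lr{u\lambda-(1-e^{-u})\kappa\log2}}.\]
For small $u$ this is summable in $j$. Hence, if $C_0$ is a large constant, the event $\Omega$ that $\omega_j\geq\lambda j-C_0$ for all these $j$ has probability at least $5/6$.

Let $\widehat\nu_1(\xi)=\int e^{i\xi z}d\nu_1(z)$. Given $|\xi|\geq1$, take the largest $j$ with $2^j\leq\min\{|\xi|,L\}$. Then
\[|\widehat\nu_1(\xi)|^2=\prod_{p\mid q_1}\frac{1+\cos(\xi\log p/L)}2\leq2^{-\omega_j}\prod_{\substack{p\mid q_1\\p>R^{2^{-j}}}}\lr{1+\cos(\xi\log p/L)}.\]
The mean of the last product is $\prod(1+\pi_p\cos(\xi\log p/L))$, taken over $p\not\equiv1\pmod k$ in $(R^{2^{-j}},R]$. Lemma \ref{Cosine} with $\sigma=\alpha/2$ and $t=\xi/L$ gives
\begin{equation}\label{Fourier}
\EE\,1_\Omega|\widehat\nu_1(\xi)|^2\ll\min\{|\xi|,L\}^{-\lambda}(1+|\xi|/L)^{1/2}.
\end{equation}
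This also holds, trivially, for $0<|\xi|<1$.

Put $F_j(z)=2^j\nu_1([z,z+2^{-j}))$. Then $F_{j+1}-F_j$ is the convolution of $\nu_1$ with $2^j\psi(2^jz)$, where $\psi=2\cdot1_{(-1/2,0]}-1_{(-1,0]}$ satisfies $|\widehat\psi(\xi)|\ll\min\{|\xi|,|\xi|^{-1}\}$. We apply Plancherel's theorem and (\ref{Fourier}), splitting the integral at $|\xi|=L$, to get
\[\EE\,1_\Omega\|F_{j+1}-F_j\|_2^2\ll2^{(1-\lambda)j}+2^{2j}L^{-1-\lambda}\ll2^{-4\gamma j}\qquad(0\leq j<J).\]
Also $\EE\log q_1\ll L$. By Markov's inequality, for a large constant $C$ we have with probability at least $1/2$ both $q_1\leq R^C$ and
\[\sum_{0\leq j<J}2^{3\gamma j}\|F_{j+1}-F_j\|_2^2\leq C.\]
On the cell of level $j$ with left endpoint $z$, the function $|f_{j+1}-f_j|$ is constant and equal to $|F_{j+1}(z)-F_j(z)|$. So the mean of $\|f_{j+1}-f_j\|_2^2$ over $z_0\in[0,1)$ is $\|F_{j+1}-F_j\|_2^2$. For some $z_0$ the last display therefore holds with $f$ in place of $F$.
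\end{proof}

The next lemma says that $\nu_2$ is unlikely to put much mass on any translate of a given small set. Intersections of subspaces with the cube are used in a related way by Ford, Green and Koukoulopoulos \cite{FGK}.
\begin{Lemma}\label{SecondFactor}
There is a constant $c>0$ with the following property. Let $0\leq j<J$, and let $X$ be a union of at most $C2^{(1-\gamma)j}$ intervals of length $2^{-j}$, not depending on $q_2$. Then
\[\EE\sup_z\nu_2(z-X)\ll2^{-cj}.\]
\end{Lemma}
\begin{proof}
Put $m=\lfloor\gamma j/4\rfloor$. For $1\leq i\leq m$, let the $i$th block consist of the primes $p\equiv1\pmod k$ with $2^{-i}L<\log p\leq2^{1-i}L$. These primes exceed $e^{\sqrt L}$, so the sum of $\pi_p$ over each block is $\log2/(\alpha(k-1))+o(1)$. Thus each block, independently, contains exactly one prime factor of $q_2$ with probability at least some constant $\rho>0$.

Condition on the set of blocks for which this happens, and let $h$ be their number. The corresponding primes $p_1,\dots,p_h$ are independent, and each takes a given value $p$ with probability $O(1/p)$. Put $y_i=(\log p_i)/L$ and $Y_i=\lfloor2^jy_i\rfloor$. A value of $Y_i$ confines $\log p_i$ to an interval of length $2^{-j}L\geq1/8$, and $\log p_i>2^{-m}L$. By Chebyshev's bound, $Y_i$ takes any given value with probability $O(2^{m-j})$.

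The measure $\nu_2$ is the convolution of a probability measure with the distribution of $e\cdot y$, for $e$ uniform in $\{0,1\}^h$. Hence
\begin{equation}\label{Cube}
\sup_z\nu_2(z-X)\leq2^{-h}\sup_z|\{e\in\{0,1\}^h:z-e\cdot y\in X\}|.
\end{equation}
Let $D$ be the set of integers within $m+1$ of the dilate $2^jX$, so $|D|\ll(m+1)2^{(1-\gamma)j}$. If $z-e\cdot y\in X$, then $\lfloor2^jz\rfloor-e\cdot Y\in D$.

Put $r=\lceil6/\gamma\rceil$, and suppose that for some $z$ the set in (\ref{Cube}) has at least $2^r$ elements. An affine subspace of dimension $r-1$ projects injectively to some $r-1$ coordinates, so it contains at most $2^{r-1}$ points of the cube. There are therefore affinely independent $e_0,\dots,e_r\in\{0,1\}^h$, and $d_0,\dots,d_r\in D$, with
\[(e_i-e_0)\cdot Y=d_0-d_i\qquad(1\leq i\leq r).\]
For given $e_i$ and $d_i$, these equations determine some $r$ coordinates of $Y$ in terms of the others, so they hold with probability $O(2^{(m-j)r})$. Summing over the $e_i$ and $d_i$, our supposition has probability
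\[\ll(2^m|D|)^{r+1}2^{(m-j)r}\ll2^j\lr{(m+1)2^{2m-\gamma j}}^{r+1}\ll2^{j-\gamma j(r+1)/3}\leq2^{-j}.\]
When it fails, (\ref{Cube}) is at most $2^{r-h}$. Since $\EE2^{-h}\leq(1-\rho/2)^m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Moduli}]
Suppose first that $\alpha<\log2$. Enlarging $C$, we may assume that $q_2\leq R^C$ with probability at least $3/4$. Fix $q_1$ and $z_0$ as in Lemma \ref{FirstFactor}, and let
\[X_j=\{z:|f_{j+1}(z)-f_j(z)|>2^{-\gamma j}\}\qquad(0\leq j<J).\]
This is a union of cells of level $j$ and has measure at most $C2^{-\gamma j}$, so Lemma \ref{SecondFactor} applies to it.

Let $j_0$ be a constant to be chosen. The function $f_{j_0}$ has integral $1$ and is supported in $[-1,C+1]$. Since $\|f_0\|_2\leq1$, we have $\|f_{j_0}\|_2\ll1$ uniformly in $j_0$. Put $c_0=1/(4C+8)$ and $G=\{z:f_{j_0}(z)\geq2c_0\}$. Then $\int_Gf_{j_0}\geq1/2$, and Cauchy--Schwarz shows that $G$ has measure $\gg1$, again uniformly in $j_0$.

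Let $G'$ be the union of the middle halves of the cells of level $j_0$ in $G$. If $q_2\leq R^C$, the function $z\mapsto\nu_2(z-G')$ is supported in $[-1,2C+1]$, and its integral is the measure of $G'$. So it is at least $2c_1$ at some point $z_1$, where $c_1>0$ is a constant independent of $j_0$. Consequently
\[\nu_2(z-G)\geq2c_1\qquad\text{whenever }|z-z_1|<2^{-j_0-2}.\]
Now choose $j_0$ so large that $\sum_{j\geq j_0}2^{-\gamma j}\leq c_0$ and that, with probability at least $3/4$,
\[\sum_{j_0\leq j<J}\sup_z\nu_2(z-X_j)\leq c_1.\]
This is possible by Lemma \ref{SecondFactor} and Markov's inequality.

Suppose $q_2$ has both properties, and put $H=G\setminus\bigcup_{j_0\leq j<J}X_j$. On $H$ we have $f_J\geq c_0$. So for $|z-z_1|<2^{-j_0-2}$,
\[(\nu_1*\nu_2)\big((z-2^{-J},z+2^{-J}]\big)\geq c_02^{-J}\nu_2(z-H)\geq c_0c_12^{-J}.\]
Here $\nu_1*\nu_2$ is the uniform measure on the points $(\log d)/L$ with $d\mid q$, and $2^{1-J}L<\log2$. Put $c_2=2^{-j_0-2}$. We have shown that, with probability at least $1/4$, we have $q\leq R^{2C}$ and there is a number $Z$ such that
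\begin{equation}\label{ShortRange}
\tau(q;z,2z)\gg\tau(q)/L\qquad(Z\leq z\leq ZR^{c_2}).
\end{equation}
Necessarily $1/2\leq Z\leq q$. Each value of $q$ has probability $\Delta(q)^{-1}\prod_{p\leq R}(1+\Delta(p)^{-1})^{-1}$, so the sum of $1/\Delta(q)$ over these $q$ is $\gg L^{1/\alpha}$.

To lengthen the range in (\ref{ShortRange}), take $R=N^{\eta/(4C)}$ and fix an integer $h$ with $N^{(x+\eta/2)/h}\leq R^{c_2}$. Let $\cQ$ consist of the square-free numbers $qp_1\cdots p_h$, with $q$ as above and each $p_i$ a prime in $(N^{x/h},N^{(x+\eta/2)/h}]$. These numbers, and their prime factors, have the required size. The intervals
\[[Zp_1\cdots p_i,\ ZR^{c_2}p_1\cdots p_i]\qquad(0\leq i\leq h)\]
overlap consecutively and cover $[N^\eta,N^x]$. For $z$ in the $i$th of them, the divisors $dp_1\cdots p_i$ with $d\mid q$ give the required count. The sum of $1/\Delta(p)$ over the range of the $p_i$ is $\gg1$, while an integer up to $N^{x+\eta}$ has $O(1)$ prime factors in that range. So excluding repeated primes costs a factor $1-o(1)$, and each element of $\cQ$ arises $O(1)$ times. This proves the proposition for $\alpha<\log2$.

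If $\alpha\geq\log2$, use the set $\cQ$ constructed for some $\alpha'<\log2$, and let $\Delta'$ be the function belonging to $\alpha'$. Fix $\sigma>1$, and let $\omega(q)$ count the prime factors of $q$. The elements with $\omega(q)>T=(\sigma/\alpha')\log\log N$ contribute to $\sum1/\Delta'(q)$ at most
\[\sigma^{-T}\prod_{p\leq N}\lr{1+\frac\sigma{\Delta'(p)}}\ll(\log N)^{\sigma(1-\log\sigma)/\alpha'}=o\lr{(\log N)^{1/\alpha'}}.\]
The others satisfy $1/\Delta(q)\geq(\alpha'/\alpha)^T/\Delta'(q)$. Hence
\[\sum_{q\in\cQ}\frac1{\Delta(q)}\gg(\log N)^{(1+\sigma\log(\alpha'/\alpha))/\alpha'}.\]
The exponent exceeds $\beta$ if $\alpha'$ is close to $\log2$ and $\sigma$ is close to $1$.
\end{proof}

We now turn to the squares. Fix $0\leq w<1$ and $x,\eta>0$ with
\begin{equation}\label{Parameters}
4\eta\leq x\leq1/2-4\eta.
\end{equation}
Take $\cQ$ from Proposition \ref{Moduli}, and put
\[M=N^{1+w},\qquad Y=N^{w+x-3\eta},\qquad\ell(n)=\frac{\log n}{\log N},\qquad U(n)=|\{q\in\cQ:q\mid n\}|.\]
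Call a positive integer \emph{dense} if the ratio of any two consecutive divisors is at most $Y$. Such integers were studied by Tenenbaum \cite{T}. We need only the following fact:
\begin{equation}\label{Dense}
\text{if $g$ is dense and $p\leq Yg$, then $gp$ is dense.}
\end{equation}
Indeed, the divisors of $g$ run from $1$ to $g$ in steps of ratio at most $Y$, and their multiples by $p$ do the same from $p$ to $gp$. Call $n$ \emph{good} if it has a dense divisor $g$, free of prime factors up to $N^\eta$, with
\[\ell(g)\geq\frac{1-w}2-x+\eta.\]

\begin{Lemma}\label{Good}
If $1\leq n\leq N/16$ is good, then
\[r_{S_M-S_M}(4n)\gg U(n)\frac{\log(2M/N)}{\log N}.\]
\end{Lemma}
\begin{proof}
Put $Q=N/(8\sqrt M)$ and $W=4M/N$, so that $QW=\sqrt M/2$. Suppose $n=uv$ with $Q<u\leq QW$. Then $v<\sqrt M/2$, so $4n=(u+v)^2-(u-v)^2$ is a representation by $S_M-S_M$ unless $u=v$. Thus
\[r_{S_M-S_M}(4n)\geq\tfrac12\lr{\tau(n;Q,QW)-1}.\]
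We may assume $U(n)\geq1$. It suffices to show that $\tau(n;Q,QW)$ is both at least $2$ and $\gg U(n)\log W/\log N$.

Fix $q\in\cQ$ dividing $n$, and let $D=\{q'/(q,q'):q'\in\cQ,\ q'\mid n\}$. Then $|D|\geq U(n)/\tau(q)$. Each $e\in D$ divides $n$, is coprime to $q$, is at most $N^{x+\eta}$, and has no prime factor greater than $N^\eta$.

Let $g$ be the divisor that makes $n$ good. For $e\in D$, let $g_e$ be the least divisor of $g$ such that
\[z_e=\frac Q{eg_e}\leq N^{x-\eta}.\]
It exists because $g$ itself qualifies. We have $Wz_e\geq N^{2\eta}$. If $g_e=1$, this follows from $QW\geq N^{x+3\eta}$. If $g_e>1$, minimality and the density of $g$ give $z_e>N^{x-\eta}/Y=N^{2\eta-w}$.

It follows that $[z_e,Wz_e]\cap[N^\eta,N^x]$ is an interval whose endpoints have ratio at least $\min\{W,N^\eta\}\geq4$. It contains at least two, and $\gg\log W$, disjoint intervals $(z,2z]$. Each of these contains $\gg\tau(q)/\log N$ divisors $d$ of $q$, and in particular at least one. The resulting numbers $deg_e$ divide $n$ and lie in $(Q,QW]$. They are distinct for distinct pairs $(d,e)$, since $de$ is the part of $deg_e$ composed of primes up to $N^\eta$, and $d=(de,q)$. Summing over $e\in D$ completes the proof.
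\end{proof}

The next lemma reduces both theorems to showing that a certain random integer is good with probability $\gg1$. From here on, $\PP$ and $\EE$ refer to this integer.
\begin{Lemma}\label{Difference}
Fix $\theta\geq x+2\eta$. Suppose $A\subset[1,N]$ satisfies (\ref{Local}) and $|A|\geq N^\theta$. Then there is a random integer $n\in[1,N/16]$ such that
\begin{equation}\label{Reduction}
E^*(A,S_M)\gg\PP(n\text{ is good})\,|A|^2(\log N)^{\beta-1}\log(2M/N)
\end{equation}
and
\begin{equation}\label{Conditional}
\PP(uv\text{ divides }n)\geq\frac{1-o(1)}{\Delta(u)}\,\PP(v\text{ divides }n),
\end{equation}
uniformly over square-free $uv$ with $\ell(uv)\leq\theta-x-2\eta$ and no prime factor up to $N^\eta$.
\end{Lemma}
\begin{proof}
At least $|A|/16$ elements of $A$ lie in one class modulo $4$ and one interval of length $N/4$. Subtracting the least of them and dividing by $4$ gives a set $A'\subset[0,N/16]$. It satisfies (\ref{Local}), including at $p=2$ because $B\geq2$. In this proof $P$ refers to $A'$.

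Choose a pair of distinct elements $a,b\in A'$ with probability proportional to $U(|a-b|)$, and put $n=|a-b|$. By Lemma \ref{Relative} with $v=1$, the total weight of all pairs is
\[\Sigma=\sum_{q\in\cQ}P(q)\gg|A|^2\sum_{q\in\cQ}\frac1{\Delta(q)}\gg|A|^2(\log N)^\beta.\]
Each pair comes from a different pair in $A$, with difference $\pm4n$. So (\ref{Reduction}) follows from (\ref{Energy}) and Lemma \ref{Good}.

For $u,v$ as in the statement, $\PP(v\text{ divides }n)=\Sigma^{-1}\sum_{q\in\cQ}P(qv)$, and likewise for $uv$. Since $quv\leq N^{\theta-\eta}$, Lemma \ref{Relative} gives $P(quv)\geq(1-O(N^{-\eta}))P(qv)/\Delta(u)$. Summing over $q$ gives (\ref{Conditional}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Put
\[t=\frac{1-w}2,\qquad x_0=\max\left\{0,\frac{\alpha t-w}{1+\alpha}\right\},\qquad y_0=\alpha(t-x_0).\]
Then $x_0<\min\{t,1/4\}$, $y_0\leq w+x_0$ and $x_0+y_0=\theta_0$. Take $x=x_0+4\eta$ and $y=y_0+\eta$, with $0<\eta\leq\eps/7$ so small that $x<t$ and (\ref{Parameters}) holds. Apply Lemma \ref{Difference} with $\theta=\theta_0+\eps\geq x+y+2\eta$.

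Let $g$ be the product of the primes in $(N^\eta,N^y]$ which divide $n$. As $N^y\leq Y$, it is dense by (\ref{Dense}). By (\ref{Conditional}) with $v=1$ and Mertens' theorem,
\[\EE\,\ell(g)\geq(1-o(1))\sum_{N^\eta<p\leq N^y}\frac{\ell(p)}{\Delta(p)}=\frac{y_0}\alpha-o(1)=t-x+4\eta-o(1).\]
Since $\ell(g)\leq1$, we have $\ell(g)\geq t-x+\eta$ with probability at least $3\eta-o(1)$. In that event $n$ is good, so (\ref{Reduction}) gives the theorem.
\end{proof}

For $\alpha=1/2$ and $w=0$, this argument stops at the exponent $1/3$, where $x_0=y_0=1/6$. To go further we must use primes slightly above $N^{1/6}$, which may be too large for (\ref{Dense}). We will weight $n$ by its number of divisors in the set $\cM_s$ below. If $n$ has two such divisors the difficulty disappears, and this will account for enough of the weight.
\begin{Lemma}\label{Layer}
Let $\alpha=1/2$ and fix $0<s\leq10^{-4}$. Let $\cM_s$ be the set of square-free $m$ with
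\[\frac1{15}-9s<\ell(m)\leq\frac1{15}-8s\]
and no prime factor up to $N^{20s}$. Then $\sum_{m\in\cM_s}1/\Delta(m)\geq c_3/s$, where $c_3=10^{-7}$.
\end{Lemma}
\begin{proof}
Give the weight $1/\Delta(m')$ to each square-free $m'$ composed of primes in $(N^{20s},N^{1/300}]$. The total weight is $(1+o(1))(6000s)^{-2}$. The weighted mean of $\ell(m')$ is the sum of $\ell(p)/(1+\Delta(p))$ over these primes, which is at most $1/150+o(1)$. By Markov's inequality, the $m'$ with $\ell(m')\leq1/60$ have weight at least $\frac12(6000s)^{-2}$.

For each such $m'$, we have $m'p\in\cM_s$ whenever $\ell(p)$ lies in a certain subinterval of $(1/25,1/15)$ of length $s$. The sum of $1/\Delta(p)$ over these primes is at least $30s-o(1)$. The products $m'p$ are distinct, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $K=\lceil36/c_3\rceil$ and $\delta=\eta=10^{-4-K}$. Apply Lemma \ref{Difference} with $\alpha=1/2$, $w=0$, $x=1/10$ and $\theta=1/3-\delta$. Then $\beta=2$ and $Y=N^{1/10-3\eta}$. The inequality (\ref{Conditional}) is available for $\ell(uv)\leq7/30-3\eta$, and goodness requires $\ell(g)\geq2/5+\eta$. By (\ref{Reduction}), it is enough to prove that $\PP(n\text{ is good})\gg1$.

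For the $K$ values $s=10^{-4},10^{-5},\dots,10^{-3-K}$, the sets of primes
\[\cR_s=\{p:s<|\ell(p)-1/6|\leq10s\}\]
are disjoint. Their elements exceed $N^{1/7}$, so at most six of them divide $n$. We may therefore fix one of these values of $s$ with
\begin{equation}\label{Rare}
\PP(n\text{ has a prime factor in }\cR_s)\leq6/K\leq c_3/6.
\end{equation}
Note that $s\geq10\eta$. Let $V$ be the number of $m\in\cM_s$ dividing $n$, and let $g$ be the product of the primes dividing $n$ which lie in
\[\cP=\{p:\eta<\ell(p)\leq1/6+7s,\ |\ell(p)-1/6|>s\}.\]
Every $m$ counted by $V$ divides $g$. Also $V\leq2^{1/\eta}$, since $n$ has at most $1/\eta$ prime factors greater than $N^\eta$.

For $m\in\cM_s$ and $p\in\cP$ we have $\ell(mp)\leq7/30-s$, so (\ref{Conditional}) applies when $p\nmid m$. Uniformly in $m$,
\[\ell(m)+\sum_{p\in\cP,\ p\nmid m}\frac{\ell(p)}{\Delta(p)}\geq\frac1{15}-9s+2\lr{\frac16+5s-\eta}-o(1)=\frac25+s-2\eta-o(1).\]
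Using (\ref{Conditional}) first with $(u,v)=(p,m)$, and then with $(u,v)=(m,1)$ together with Lemma \ref{Layer}, we obtain
\begin{equation}\label{Surplus}
\EE\left[V\lr{\ell(g)-\frac25-\eta}\right]\geq(s-3\eta-o(1))\sum_{m\in\cM_s}\PP(m\text{ divides }n)\geq\frac{c_3}3.
\end{equation}

We claim that if $V\geq1$, then $g$ is dense unless $V=1$ and $n$ has a prime factor in $\cR_s$. The prime factors of elements of $\cM_s$ are less than $Y$, so any product of such primes is dense by (\ref{Dense}). Suppose first that $n$ has no prime factor in $\cR_s$, and let $m\in\cM_s$ divide $n$. Every prime $p\mid g$ then satisfies
\[\ell(p)<\frac16-10s\leq\frac16-9s-3\eta<\ell(Ym).\]
Starting from $m$ and adjoining the other primes of $g$ one at a time, we see from (\ref{Dense}) that $g$ is dense. Suppose instead that $V\geq2$, and let $m^*$ be the least common multiple of two distinct elements of $\cM_s$ dividing $n$. It exceeds one of them by a factor greater than $N^{20s}$, so
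\[\ell(Ym^*)>\frac16+11s-3\eta>\frac16+7s.\]
The same argument, starting from $m^*$, shows that $g$ is dense. This proves the claim.

Consequently, whenever the random variable on the left of (\ref{Surplus}) is positive, either $n$ is good, or $V=1$ and $n$ has a prime factor in $\cR_s$. As $\ell(g)\leq1$, it follows from (\ref{Rare}) and (\ref{Surplus}) that
\[\frac{c_3}3\leq2^{1/\eta}\,\PP(n\text{ is good})+\frac{c_3}6.\]
Hence $\PP(n\text{ is good})\gg1$, as required.
\end{proof}

\end{document}
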